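\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}

\title[Commutators of maximal order]{Groups with finitely many commutators of maximal order need not be virtually soluble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De las Heras, Di Concilio and Shumyatsky proved that if a finitely generated residually finite group $G$ has finitely many commutators of length $\ell$ of maximal order, then $\gamma_\ell(G)$ is finite. They asked whether residual finiteness is needed. We show that it is.\medskip

\noindent For every $\ell\ge2$, there is a finitely generated group with finitely many commutators of length $\ell$ of maximal order in which no subgroup of finite index is finite-by-soluble (Theorem \ref{thm: 1}).\medskip

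\noindent In a finite group, the number of commutators of length $3$ of maximal order does not control the existence of a subgroup $M$ of small index with small $\gamma_3(M)$ (Theorem \ref{thm: 2}).\medskip

\noindent For all large odd $q$ and every multilinear commutator word $w$ in at least two variables, the word $w^q$ is not concise (Theorem \ref{thm: 3}).
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Cocke and Venkataraman \cite{CV}, a group in which the maximal element order is attained only finitely many times is finite. Longobardi, Maj, Shumyatsky and Traustason \cite{LMST} obtained analogues for commutators. De las Heras, Di Concilio and Shumyatsky \cite{HDS} extended them to \emph{commutators of length $\ell$}, that is, elements $[x_1,\dots,x_\ell]$.

Suppose that the maximal order $n$ of a commutator of length $\ell$ in $G$ is attained by exactly $m$ such commutators, where $0<m<\infty$. Two theorems are proved in \cite{HDS}. The first says that if $G$ is residually finite, then $\gamma_\ell(M)=1$ for some subgroup $M$ of finite index, and that $\gamma_\ell(G)$ is finite if $G$ is also finitely generated. The second bounds $|G:M|$ and $|\gamma_\ell(G)|$ in terms of $m$, $\ell$ and the number $r$ of generators, without residual finiteness. It assumes that $G$ is nilpotent, or that $n$ is a prime power or a product of two odd prime powers. The authors ask whether the first theorem holds for arbitrary groups, and whether it admits bounds.

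Infinite extraspecial groups show that, without finite generation, one can at best expect $\gamma_\ell(M)$ to be finite. Our main result shows that even this conclusion fails, and that it fails for finitely generated groups.

\begin{theorem}\label{thm: 1}
For every $\ell\ge2$ there is a finitely generated group $G$ that has only finitely many commutators of length $\ell$ of maximal order and contains an infinite finitely generated periodic subgroup. In particular, no subgroup $M$ of finite index in $G$ is finite-by-soluble, and so $\gamma_\ell(M)$ is always infinite.
\end{theorem}

Thus the additional hypotheses cannot be removed from either theorem of \cite{HDS}, for any $\ell\geq 2$. An elementary construction shows that the same obstruction occurs among finite and locally finite groups.

\begin{theorem}\label{thm: 2}
There is an integer $m$ for which the following groups exist. In each of them the maximal order of a commutator of length $3$ is $420$, and at most $m$ such commutators have this order.
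\begin{enumerate}[(i)]
\item For every $i$, a finite group in which $|\gamma_3(M)|>i$ for all subgroups $M$ of index at most $i$.
\item A soluble group of finite exponent in which $\gamma_3(M)$ is infinite for all subgroups $M$ of finite index.
\end{enumerate}
\end{theorem}

The finite groups in (i) need unboundedly many generators. We do not decide whether bounds in terms of $m$, $\ell$ and $r$ exist for all residually finite groups.

Our method also answers a question on conciseness. A word is \emph{concise} if it generates a finite verbal subgroup whenever it takes finitely many values. Ivanov \cite{Iv} found the first word that is not concise. Acciarri and Shumyatsky \cite{AS14,AS26} proved that $w^q$ is concise in residually finite groups for every multilinear commutator word $w$ and every $q$. Whether such words, and in particular $\gamma_\ell^q$, are concise in all groups was left open in \cite{AS14}.

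\begin{theorem}\label{thm: 3}
For every sufficiently large odd $q$ there is a $2$-generator group in which, for every multilinear commutator word $w$ in at least two variables, the word $w^q$ takes finitely many values and generates an infinite subgroup. In particular, $[x,y]^q$ is not concise.
\end{theorem}

Theorems \ref{thm: 1} and \ref{thm: 2} rest on one observation: if commuting elements of order $4$ have the same square, then their product has smaller order. We arrange that this cancellation affects all but finitely many of the commutators that could have maximal order.

For Theorem \ref{thm: 1} this requires a central extension of a Burnside-type group in which we control the $q$-th powers of commutators. The use of such extensions goes back to Adian \cite{Ad}, Ashmanov and Olshanskii \cite{AO}, and Ivanov \cite{Iv}. We obtain the control by lifting maps of surfaces through the small cancellation quotients constructed by Coulon \cite{Co}. Related lifting ideas appear in work of Olshanskii \cite{Ol89} and of Coulon and Sela \cite{CS}. The key parity statement, Lemma \ref{lem: base}(iii), is an analogue of Lyndon's theorem on the equation $a^2b^2=c^2$ in free groups \cite{Ly}.

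Section 2 contains the results we quote and a reduction common to the first two theorems. The three theorems are proved in Sections 3, 4 and 5.

\section{Preliminaries}

We write $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. The \emph{value} of a tuple $(g_1,\dots,g_\ell)$ is $[g_1,\dots,g_\ell]$.

We need the following form of Coulon's construction of partial periodic quotients. It is essential that the constants do not depend on $q$.

\begin{theorem}[\cite{Co}]\label{thm: coulon}
Let $T$ be a torsion-free group, possibly trivial, and let $F$ be free of rank $2$. Put $G_0=T*F$, and let $N_0$ be the kernel of the natural map $G_0\to T$. There are constants $\delta,\lambda,\epsilon>0$ and a function $\Delta\colon[0,\infty)\to[0,\infty)$ such that the following holds for every sufficiently large odd $q$.

There is a chain $1=R_0\le R_1\le\cdots\le N_0$ of normal subgroups of $G_0$. Each $G_j=G_0/R_j$ acts by isometries on a geodesic $\delta$-hyperbolic space $X_j$, and has a conjugation-invariant family $\C_j$ of self-normalising infinite cyclic subgroups contained in $N_0/R_j$, such that:
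\begin{enumerate}[(C1)]
\item $G_{j+1}=G_j/\langle C^q\mid C\in\C_j\rangle$.
\item If $\langle h\rangle\in\C_j$, then $d(x,h^kx)\ge\epsilon|k|$ for all $x\in X_j$ and $k\in\Z$.
\item There is a $G_j$-equivariant family of non-empty $\lambda$-quasiconvex sets $Y_C\subseteq X_j$, indexed by $C\in\C_j$. For $C\ne C'$, the $\rho$-neighbourhoods of $Y_C$ and $Y_{C'}$ intersect in a set of diameter at most $\Delta(\rho)$.
\item For every $g\in N_0$ there are $i>j$ and $C\in\C_j$ such that the image of $g$ in $G_i$ lies in the image of $C$.
\end{enumerate}
\end{theorem}

This is the sequence built in the proof of \cite[Theorem 6.9]{Co} by iterating \cite[Proposition 6.1]{Co}. Let us explain the translation. One starts with the Bass--Serre tree of $G_0$ whose vertex stabilisers are the conjugates of $T$ and whose edge stabilisers are trivial. The action is acylindrical and $N_0$ acts freely, so Coulon's invariants $e$ and $\nu$ of $N_0$ equal $1$. The family $\C_j$ consists of the subgroups generated by the short primitive loxodromic elements of $N_0/R_j$, and $Y_C$ is the axis of a generator of $C$.

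The induction preserves upper bounds for the invariants $\nu$ and $A$ and a lower bound for the injectivity radius. These bounds depend on the critical exponent $n_1$, but not on $q\ge n_1$, and they give (C2) and (C3). The invariant $e$ remains $1$ and no involutions appear. Hence $C$ is the intersection of $N_0/R_j$ with the maximal elementary subgroup containing $C$. That subgroup is virtually cyclic and $T$ is torsion-free, so it equals $C$. Property (C4) holds because every element of $N_0$ eventually becomes elliptic, while new elliptic elements come from the subgroups $C$. Finally, Coulon's length spaces can be replaced by uniformly quasi-isometric graphs.

Enlarging $\lambda$, we may assume that every finite subgroup of $G_j$ has an orbit of diameter at most $\lambda$. By (C2) and (C3), distinct members of $\C_j$ intersect trivially. Put $R=\bigcup_jR_j$. By (C1) and (C4) we have $R=N_0^q$. Thus $N_0/R$ is a free Burnside group of exponent $q$ and rank $2|T|$, which for large $q$ contains an infinite $2$-generator subgroup \cite{Ad}.

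The next lemma is a qualitative version of a result of Olshanskii \cite[Lemma 23]{Ol92}; see also \cite[Section 3]{OOS}.

\begin{lemma}\label{lem: polygon}
For all $\delta,\xi>0$ there is $\kappa_0$ with the following property. Suppose that some sides of a geodesic $p$-gon in a $\delta$-hyperbolic space are marked, and that their total length exceeds $\kappa_0p$. Then some marked side and some other side contain segments of length at least $\xi$ whose corresponding endpoints are at distance at most $13\delta$.
\end{lemma}

Let $\Sigma_3$ be the closed surface obtained by gluing a one-holed torus to a M\"obius band along a circle $\omega$. Then $\pi_1(\Sigma_3)=\langle a,b,g\mid[a,b]=g^2\rangle$, and $\omega$ represents $[a,b]$.

\begin{lemma}\label{lem: dyck}
A two-sided simple closed curve in $\Sigma_3$ that does not bound a disc and has finite order in $H_1(\Sigma_3)$ is isotopic to $\omega$.
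\end{lemma}
\begin{proof}
By the classification of surfaces, a non-separating two-sided curve is equivalent to $a$ under a homeomorphism, so it has infinite order in homology. Our curve therefore separates, and it bounds a M\"obius band on one side. If the other side were a one-holed Klein bottle, the curve would represent $x^2$ in a presentation $\langle x,y,t\mid x^2y^2t^2\rangle$, and again have infinite order. So the other side is a one-holed torus. The lemma follows because a one-sided curve with orientable complement in $\Sigma_3$ is unique up to isotopy \cite{GM}.
\end{proof}

We now turn to the common reduction. Let $V=\langle\sigma,\tau\rangle$ be the Klein four-group. In a group with a given homomorphism onto $V$, call a tuple $(g_1,\dots,g_\ell)$ \emph{good} if the images of $g_1,g_2$ generate $V$ and $g_3,\dots,g_\ell$ all map to $\tau$. Fix $\ell\ge2$, an odd $q\ge1$, and distinct odd primes $p_1,p_2,p_3$ not dividing $q$. Put
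$$n=4qp_1p_2p_3.$$

\begin{lemma}\label{lem: A}
There is a finite group $A$, with a homomorphism onto $V$ and a central involution $z_A$ in its kernel, such that:
\begin{enumerate}[(i)]
\item Every commutator of length $\ell$ in $A$ has order dividing $n$.
\item The value $d$ of a good tuple satisfies $d^{n/2}=z_A$.
\item Every good tuple of $V$ lifts to a tuple whose value has order $n$.
\item A tuple whose value has order divisible by $p_1p_2p_3$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be dihedral of order $2^{\ell+2}$, and identify $S/S'$ with $V$ so that $\tau$ is the image of a reflection. Then $\gamma_\ell(S)$ is cyclic of order $4$. A generating pair has a commutator that generates $S'$, and $[s,g]=s^{-2}$ for $s\in S'$ and any reflection $g$. So the value of each good tuple generates $\gamma_\ell(S)$. Let $z_A$ be the central involution of $S$.

Let $\chi_1,\chi_2,\chi_3\colon V\to\{\pm1\}$ have kernels $\langle\sigma\rangle$, $\langle\sigma\tau\rangle$, $\langle\tau\rangle$. Put
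$$W=\Z/qp_1\Z\ \oplus\ \Z/p_2\Z\ \oplus\ \mathbb F_{p_3}[X]/(X^{\ell-1}),$$
and let $S$ act on the $i$-th summand by $\chi_i$. Let $t$ be the automorphism of $W$ that is trivial on the first two summands and is multiplication by $1+X$ on the third. Define $A=(S\times\langle t\rangle)\ltimes W$.

Write $g_i=k_iw_i$ with $k_i\in S\times\langle t\rangle$ and $w_i\in W$. The value of $(g_1,\dots,g_\ell)$ lies in the direct product $\gamma_\ell(S)\times W$, and its $W$-component is
$$\big(w_1(k_2-1)-w_2(k_1-1)\big)(k_3-1)\cdots(k_\ell-1).$$
This gives (i) and (ii).

Suppose that this component is non-zero in all three summands. The first two show that $\chi_1(g_j)=\chi_2(g_j)=-1$ for $j\ge3$, so $g_j$ maps to $\tau$. They also show that $\chi_1$ and $\chi_2$ are non-trivial on $\langle g_1,g_2\rangle$. If $\chi_3$ were trivial on $\langle g_1,g_2\rangle$, then every $k_i-1$ would act on the third summand as a multiple of $X$, and the component there would vanish. Hence $g_1,g_2$ generate $V$, which proves (iv).

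For (iii), choose lifts $k_i\in St$. On each summand, one of $k_1-1$ and $k_2-1$ is invertible, so we can choose $w_1,w_2$ to make the first factor equal to $(1,1,1)$. The $W$-component is then $\big((-2)^{\ell-2},(-2)^{\ell-2},X^{\ell-2}\big)$, which has order $qp_1p_2p_3$.
\end{proof}

\begin{proposition}\label{prop: reduction}
Let $H$ be a group with a homomorphism onto $V$, a central involution $z$ in its kernel, and a finite subgroup $Z$. Assume that:
\begin{enumerate}[(a)]
\item $h^{4q}=1$ for every commutator $h$ of length $\ell$ in $H$.
\item The value $h$ of every good tuple satisfies $h\in Z$ or $h^{2q}=z$.
\item Some good tuple has value $1$.
\end{enumerate}
Then there is a group $G$ that maps onto $H/\langle z\rangle$ with finite kernel and has the following property: the maximal order of a commutator of length $\ell$ in $G$ is $n$, and at most $|A||Z|$ such commutators have this order.
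\end{proposition}
\begin{proof}
Let $A\times_VH$ be the group of pairs whose entries have the same image in $V$, and put
$$G=(A\times_VH)/\langle(z_A,z)\rangle.$$
Projection to the second entry maps $G$ onto $H/\langle z\rangle$ with finite kernel.

Consider an $\ell$-tuple in $A\times_VH$ with value $(d,h)$. We have $(d,h)^n=1$. If the tuple is not good, then the order of $(d,h)$ is prime to some $p_i$, by Lemma \ref{lem: A}(iv) and (a). If the tuple is good and $h\notin Z$, then $(d,h)^{n/2}=(z_A,z)$, which is trivial in $G$. So the image of $(d,h)$ in $G$ can have order $n$ only when $h\in Z$. Finally, (c) and Lemma \ref{lem: A}(iii) give a value $(d,1)$ whose image has order $n$.
\end{proof}

\section{Proof of Theorem \ref{thm: 1}}

We keep the notation of Theorem \ref{thm: coulon}. Until the end of Lemma \ref{lem: lifting}, the index $j$ is fixed.

Let $K$ be an aspherical CW-complex with fundamental group $G_j$. From each conjugacy class in $\C_j$ choose a representative $C=\langle h_C\rangle$, and let $\hat h_C\in N_0$ be a preimage of $h_C$. For each representative, glue one end of a cylinder to $K$ along a loop representing $h_C$, and attach a disc to the other end by a map of degree $q$. The resulting complex $\bar K$ has fundamental group $G_{j+1}$.

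The middle circles $S_C$ of the cylinders cut $\bar K$ into a piece $K'$, which deformation retracts onto $K$, and pieces $P_C$ with $\pi_1(P_C)=\Z/q\Z$ and $H_2(P_C)=0$. The preimage of $\bigcup S_C$ in the universal cover of $K'$ is a disjoint union of lines. Since the members of $\C_j$ are self-normalising, taking stabilisers is a bijection from this set of lines to $\C_j$.

Let $\Omega$ be a compact connected surface and $f\colon\Omega\to K'$ a map. Suppose that each boundary circle maps into some $S_C$, except perhaps one, whose image has finite order in $G_j$. We call the former circles \emph{regular}. The \emph{degree} of a regular circle is the absolute value of the degree of its map to $S_C$. A properly embedded arc in $\Omega$ is \emph{compressible} if it does not cut off a disc, its ends lie on regular circles, and its image is homotopic into some $S_C$ relative to its ends.

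\begin{lemma}\label{lem: surface}
There is a positive integer $\kappa$, independent of $q$ and $j$, with the following property. If $\chi(\Omega)<0$ and $\Omega$ has no compressible arc, then the sum of the degrees of its regular circles is at most $\kappa|\chi(\Omega)|$.
\end{lemma}
\begin{proof}
We may assume that $\Omega$ has a regular circle. Lift $f$ to the universal covers, and let $\pi_1(\Omega)$ act on $X_j$ through $f$. We assign a set $Y_\beta\subseteq X_j$, equivariantly, to each boundary line $\beta$ of the universal cover $\tilde\Omega$. If $\beta$ covers a regular circle, it maps into the line corresponding to some $C\in\C_j$, and we put $Y_\beta=Y_C$. Otherwise its stabiliser has finite image in $G_j$, and $Y_\beta$ is an orbit of that image of diameter at most $\lambda$.

A \emph{cut system} is a family of $p=1-\chi(\Omega)$ disjoint arcs that cut $\Omega$ into a disc, together with an equivariant choice of a point of $Y_\beta$ for each end of a lifted arc on a line $\beta$. The length of an arc is the distance between the two points chosen for one of its lifts. Take a cut system whose total length is within $1$ of the infimum.

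Lift the disc to $\tilde\Omega$. It is a $4p$-gon whose sides are alternately arcs and boundary segments. Each lifted arc separates $\tilde\Omega$ and joins distinct boundary lines, so different boundary sides lie on different lines. Joining the chosen points by geodesics gives a geodesic $4p$-gon in $X_j$. Mark the sides that come from regular circles.

Suitable translates of the marked sides coming from a circle of degree $k$ form a path from a point $y$ to $h^{\pm k}y$, where $h$ generates a member of $\C_j$. By (C2), the marked sides have total length at least $\epsilon D$, where $D$ is the sum of the degrees.

Put $\mu=\lambda+13\delta$ and $\xi=\Delta(\mu)+\mu+3$, and take $\kappa_0$ from Lemma \ref{lem: polygon}. Suppose that $\epsilon D>4p\kappa_0$. Then there are a marked side $s$, on a line $\beta$ say, and another side $s'$ that contains a segment of length at least $\xi$ with both endpoints within $\mu$ of $Y_\beta$.

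Assume first that $s'$ is a boundary side, on a line $\beta'$. It is marked, because it has length greater than $\lambda$. By (C3), the lines $\beta$ and $\beta'$ correspond to the same member of $\C_j$. As $\beta\ne\beta'$, a diagonal of the disc from $s$ to $s'$ is a compressible arc, a contradiction.

Hence $s'$ is an arc of the cut system. Let $s''$ be the other side that comes from the same arc. It lies on one of the two paths from $s'$ to $s$ along the boundary of the disc. Let $t$ be the first side of that path, and let $y$ be the point chosen at the common vertex of $s'$ and $t$. A diagonal from $t$ to $s$ separates $s'$ from $s''$, so replacing our arc by this diagonal gives a new cut system. At the ends of the diagonal we choose $y$ and a nearly closest point of $Y_\beta$. Since $d(y,Y_\beta)\le|s'|-\xi+\mu\le|s'|-3$, the total length drops by more than $1$. This is again a contradiction.

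Thus $D\le4p\kappa_0/\epsilon\le8\kappa_0|\chi(\Omega)|/\epsilon$.
\end{proof}

From now on we assume that $q>\kappa(4\kappa+1)$.

\begin{lemma}\label{lem: normal}
Let $\Sigma$ be a closed connected surface with $\chi(\Sigma)\ge-4\kappa$, or a one-holed torus, and let $f\colon\Sigma\to\bar K$ be a map. In the second case, assume that $f(\partial\Sigma)$ either lies in some $P_C\setminus S_C$ or is a loop in $K$ of finite order in $G_j$. Then $f$ can be modified so that:
\begin{enumerate}[(i)]
\item It is transverse to $\bigcup S_C$, whose preimage is a finite family of disjoint two-sided simple closed curves.
\item None of these curves bounds a disc.
\item The sum of their degrees is at most $\kappa|\chi(\Sigma)|$.
\end{enumerate}
The modification preserves the boundary values, the induced map of fundamental groups up to conjugacy, and, if $\Sigma$ is closed and orientable, the class of $f$ in $H_2(\bar K)$.
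\end{lemma}
\begin{proof}
We allow homotopies relative to the boundary. We also allow changing $f$ on a disc when its old and new images lie in the same $P_C$. As $H_2(P_C)=0$, these operations preserve the stated data.

For a map satisfying (i), put $\Sigma_K=f^{-1}(K')$ and $\Sigma_P=f^{-1}(\bigcup P_C)$. Let $e$ be the sum of $|\chi(\Omega)|$ over the components $\Omega$ of $\Sigma_K$ with $\chi(\Omega)<0$. Choose $f$ so that $e$ is minimal and, subject to this, the number of curves is minimal. We may assume that there is at least one curve.

A component of $\Sigma_K$ with negative Euler characteristic has no compressible arc. Indeed, pushing a neighbourhood of such an arc across $S_C$ cuts the component along the arc. This creates no disc, so it lowers $e$.

No component of $\Sigma_K$ is a disc. The boundary of such a disc would have degree zero, and since $K'$ is aspherical we could push the disc across $S_C$ and remove a curve. Similarly, no component of $\Sigma_K$ is an annulus or M\"obius band with a boundary curve of non-zero degree. In that case the two boundary lines of its universal cover would correspond to members of $\C_j$ with non-trivial intersection, hence to the same member. The component could then be pushed across $S_C$.

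The boundary of a disc component of $\Sigma_P$ has degree divisible by $q$. This degree is not zero, since otherwise we could refill the disc inside $S_C$ and push it into $K'$, removing a curve without increasing $e$.

Let $u$ be the number of disc components of $\Sigma_P$, and let $D$ be the sum of the degrees of all curves. Since $\Sigma_K$ has no disc components,
$$e=-\chi(\Sigma_K)=\chi(\Sigma_P)-\chi(\Sigma)\le u-\chi(\Sigma).$$
Lemma \ref{lem: surface} now gives
$$qu\le D\le\kappa e\le\kappa\big(u-\chi(\Sigma)\big)\le\kappa(u+4\kappa).$$
By the choice of $q$ we get $u=0$, and (iii) follows. No component on either side is a disc, so an innermost disc argument gives (ii).
\end{proof}

A homomorphism from a normal subgroup of $G_0$ to an abelian group will be called \emph{invariant} if it is constant on $G_0$-conjugacy classes.

\begin{lemma}\label{lem: lifting}
The following hold.
\begin{enumerate}[(i)]
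\item If $[a_1,b_1]\cdots[a_s,b_s]=1$ in $G_{j+1}$ and $s\le2\kappa$, then the $a_i$ and $b_i$ have preimages in $G_j$ that satisfy the same relation.
\item Let $a,b\in G_{j+1}$, and let $[a,b]$ be the image of $g\in G_j$. If $g$ has finite order, then $a,b$ have preimages whose commutator is conjugate to $g$. If $g$ lies in a member of $\C_j$, then they have preimages whose commutator is conjugate to some $h_C^k$ with $|k|\le\kappa$.
\item Every invariant homomorphism from $R_j$ to an abelian group extends to an invariant homomorphism on $R_{j+1}$, with arbitrarily prescribed values at the elements $\hat h_C^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), represent the relation by a map from a closed orientable surface to $\bar K$, and apply Lemma \ref{lem: normal}. Let $\Omega$ be a component of $\Sigma_P$, mapping to $P_C$. The sum of the signed degrees of its boundary circles is divisible by $q$, because $H_1(P_C)=\Z/q\Z$. Its absolute value is at most $4\kappa^2<q$, so it is zero.

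Choose a cell structure on $\Omega$ with one $2$-cell, and homotope the $1$-skeleton into $S_C$ relative to $\partial\Omega$. The boundary of the $2$-cell then has degree zero, so the cell can be refilled inside $S_C$. Doing this for every $\Omega$ gives a map to $K'$ that lifts the original homomorphism. This proves (i).

The same argument applied to a one-holed torus proves the first assertion of (ii). For the second, represent $(a,b)$ by a map that sends $\partial\Sigma$ into the appropriate $P_C\setminus S_C$. Consider the component of $\Sigma_P$ containing $\partial\Sigma$. The signed degrees of its other boundary circles have a sum of absolute value at most $\kappa$. We may therefore homotope $\partial\Sigma$, inside $P_C$, to a loop in $S_C$ of degree at most $\kappa$ that makes the total zero. We then continue as before.

For (iii), apply Lemma \ref{lem: normal} to a sphere. No curves remain, so the sphere maps into $K'$ or into one $P_C$. Hence the Hurewicz map $\pi_2(\bar K)\to H_2(\bar K)$ is zero. We may assume that $K$ contains an aspherical complex $K_0$ for $G_0$, with the inclusion inducing $G_0\to G_j$. The relative Hurewicz theorem gives
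$$H_2(K,K_0)=R_j/[R_j,G_0].$$
An aspherical complex for $G_{j+1}$ is obtained from $\bar K$ by attaching cells of dimension at least $3$. The $3$-cells are attached along null-homologous spheres, so
$$H_2(\bar K,K_0)=R_{j+1}/[R_{j+1},G_0].$$
The triple $(\bar K,K,K_0)$ now yields an exact sequence
$$0\to R_j/[R_j,G_0]\to R_{j+1}/[R_{j+1},G_0]\to H_2(\bar K,K)\to0.$$
The last group is free abelian, and the images of the $\hat h_C^q$ form a basis. This proves (iii).
\end{proof}

Call a pair of elements of $G_0$, or of any $G_j$, \emph{independent} if their images in $T$ generate a free abelian group of rank $2$.

\begin{lemma}\label{lem: base}
The following hold.
\begin{enumerate}[(i)]
\item If a product of at most $2\kappa$ commutators of $G_0$ lies in $R_j$, then it lies in $[R_j,G_0]$.
\item Let $a,b\in G_0$ with $[a,b]\in N_0$. There are $a'\in aR$ and $b'\in bR$, an index $j$, a representative $C\in\C_j$ and an integer $k$ with $|k|\le\kappa$ such that $[a',b']$ is conjugate to an element of $\hat h_C^kR_j$.
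\item If $(a,b)$ is an independent pair in $G_j$ and $[a,b]$ is a square in $G_j$, then $[a,b]$ has finite order.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), repeated use of Lemma \ref{lem: lifting}(i) lets us change the entries of the commutators by elements of $R_j$ so that the product becomes trivial. Such changes do not affect the product modulo $[R_j,G_0]$.

For (ii), use (C4) to find $i>j$ and an element $g$ of a member of $\C_j$ such that $g$ and $[a,b]$ have the same image in $G_i$. The image of $g$ has finite order in each of $G_{j+1},\dots,G_i$. Use the first assertion of Lemma \ref{lem: lifting}(ii) to lift the pair to $G_{j+1}$, and the second to lift it to $G_j$.

We prove (iii) by induction on $j$. An equation $[a,b]=g^2$ defines a homomorphism $\pi_1(\Sigma_3)\to G_j$. Its composition with $G_j\to T$ sends $g$ to $1$, as $T$ is torsion-free. So the composition factors through a map $H_1(\Sigma_3)\to\Z^2$ with finite kernel. By Lemma \ref{lem: dyck}, any two-sided simple closed curve with trivial image in $T$ either bounds a disc or is isotopic to $\omega$.

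Let $j=0$. Represent the homomorphism by a map to the wedge of an aspherical complex for $T$ with two circles, transverse to the midpoints of the circles. The preimages of the midpoints are two-sided curves with trivial image in $G_0$. If one of them is isotopic to $\omega$, then $[a,b]=1$. Otherwise they all bound discs, and $\langle a,b\rangle$ is conjugate into $T$. Then $[a,b]=1$ again, because the images of $a$ and $b$ in $T$ commute.

For the step from $j$ to $j+1$, apply Lemma \ref{lem: normal} to the corresponding map $\Sigma_3\to\bar K$. If a curve remains, it has trivial image in $T$ and is therefore isotopic to $\omega$. Then $[a,b]$ is conjugate into some $\pi_1(P_C)$ and has finite order. If no curve remains, the surface maps into $K'$, since the pair is independent. The equation then lifts to $G_j$, and the inductive hypothesis applies.
\end{proof}

The next proposition provides the central extensions for both Theorem \ref{thm: 1} and Theorem \ref{thm: 3}.

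\begin{proposition}\label{prop: alpha}
Suppose that one of the following holds:
\begin{itemize}
\item $\Lambda=\Z/4\Z$, and $\mathcal P$ is the set of independent pairs in $G_0$.
\item $\Lambda=\Q$, and $\mathcal P$ is the set of all pairs $(a,b)$ in $G_0$ with $[a,b]\in N_0$.
\end{itemize}
Then there is an invariant homomorphism $\alpha\colon R\to\Lambda$ with the following property. For every $(a,b)\in\mathcal P$, either $[a,b]\in[R,G_0]$, or
$$\alpha([a,b]^q)=k$$
for some integer $k$ that is invertible in $\Lambda$ and satisfies $|k|\le\kappa$.
\end{proposition}
\begin{proof}
We define $\alpha$ on $R_j$ by induction. Suppose that this has been done for some $j$, and let $C\in\C_j$ be a chosen representative. Consider all expressions
\begin{equation}\label{eq: expression}
[a,b]=\hat h_C^k\,r,\qquad(a,b)\in\mathcal P,\quad0<|k|\le\kappa,\quad r\in R_j.
\end{equation}
The integer $k$ is invertible in $\Lambda$. This is clear if $\Lambda=\Q$. If $\Lambda=\Z/4\Z$, then $k$ is odd by Lemma \ref{lem: base}(iii), because $h_C^k$ has infinite order in $G_j$.

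Let $[a',b']=\hat h_C^{k'}r'$ be a second such expression. The element $[a,b]^{k'}[a',b']^{-k}$ lies in $R_j$ and is a product of at most $2\kappa$ commutators. By Lemma \ref{lem: base}(i), it lies in $[R_j,G_0]$. Since $R_j$ is central modulo $[R_j,G_0]$, the same element is congruent to $r^{k'}(r')^{-k}$. Hence $k'\alpha(r)=k\alpha(r')$, and $\alpha(r)/k$ depends only on $C$.

Using Lemma \ref{lem: lifting}(iii), extend $\alpha$ to $R_{j+1}$ so that
$$\alpha(\hat h_C^q)=1-q\,\alpha(r)/k$$
whenever an expression \eqref{eq: expression} exists. Otherwise put $\alpha(\hat h_C^q)=0$. Every expression \eqref{eq: expression} then satisfies
$$\alpha([a,b]^q)=k\,\alpha(\hat h_C^q)+q\,\alpha(r)=k.$$
This defines $\alpha$ on $R$.

Now let $(a,b)\in\mathcal P$. We may conjugate the pair, or multiply its entries by elements of $R$, without changing the assertion to be proved. By Lemma \ref{lem: base}(ii), we may therefore assume that $[a,b]\in\hat h_C^kR_j$ for some $C\in\C_j$ and some $k$ with $|k|\le\kappa$. If $k=0$, then $[a,b]\in[R,G_0]$ by Lemma \ref{lem: base}(i). Otherwise we have an expression \eqref{eq: expression}, and $\alpha([a,b]^q)=k$.
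\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: 1}]
Let $T$ be the free nilpotent group of rank $2$ and class $\ell-1$, and fix an epimorphism $T\to V$. Take $q$ odd and sufficiently large, and let $\alpha\colon R\to\Z/4\Z$ be given by Proposition \ref{prop: alpha}. Define
$$H=(G_0\times\Z/4\Z)\big/\{(r,-\alpha(r))\mid r\in R\}.$$
Then $H$ is a finitely generated central extension of $G_0/R$ by a cyclic group $Z$ of order $4$. It maps onto $T$, and hence onto $V$. Let $z$ be the involution of $Z$. We check the hypotheses of Proposition \ref{prop: reduction}. As $Z$ is central, it suffices to consider the images of tuples from $G_0$.

Every commutator of length $\ell$ in $G_0$ lies in $N_0$, so its $q$-th power lies in $R$. This gives (a). A good tuple chosen in the subgroup $T$ of $G_0$ has value $1$, which gives (c).

For (b), let $(g_1,\dots,g_\ell)$ be a good tuple in $G_0$, and put $u=[g_1,\dots,g_{\ell-1}]$, where $u=g_1$ if $\ell=2$. We claim that $(u,g_\ell)$ is independent. The images of $g_1$ and $g_2$ in $T/T'=\Z^2$ are linearly independent, which settles the case $\ell=2$.

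Let $\ell\ge3$. The images of $g_3,\dots,g_\ell$ in $T/T'$ are non-zero. Identify $\gamma_{\ell-1}(T)$ with the component of degree $\ell-1$ in the free Lie ring of rank $2$. The image of $u$ is the Lie product of the images of $g_1,\dots,g_{\ell-1}$. It is non-zero, because commuting elements of a free Lie algebra over $\Q$ are proportional. So $u$ maps to a non-trivial element of $T'\cap Z(T)$, while $g_\ell$ has infinite order in $T/T'$. The claim follows.

Let $h$ be the image of $[u,g_\ell]$ in $H$. By Proposition \ref{prop: alpha}, either $h=1$ or $h^q$ generates $Z$. In the latter case $h^{2q}=z$, so (b) holds.

Proposition \ref{prop: reduction} now gives a group $G$ with finitely many commutators of length $\ell$ of maximal order. It maps onto $G_0/R$ with finite kernel. Thus $G$ is finitely generated, and it contains an infinite finitely generated periodic subgroup because $N_0/R$ does. This subgroup meets every subgroup $M$ of finite index in an infinite finitely generated periodic group, so $M$ is not finite-by-soluble.
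\end{proof}

\section{Proof of Theorem \ref{thm: 2}}

In this section $\ell=3$, $q=1$ and $(p_1,p_2,p_3)=(3,5,7)$, so that $n=420$.

Let $\Gamma$ be an elementary abelian $2$-group. Let $Q$ be the group generated by involutions $e_\gamma$, for $\gamma\in\Gamma$, and a central involution $z_0$, subject to $[e_\gamma,e_{\gamma'}]=z_0$ for $\gamma\ne\gamma'$. This is the usual group of monomials in a Clifford algebra. A product of $k$ distinct generators $e_\gamma$ has square $z_0^{k(k-1)/2}$. In particular, the square is $z_0$ when $k\equiv2\pmod4$.

The group $\Gamma$ acts on $Q$ by translating the indices. Let $E=\Gamma\times\langle s\rangle$, where $s$ has order $2$, and define
$$H=E\ltimes(Q\times Q).$$
Here $\Gamma$ acts diagonally and $s$ interchanges the two factors. Put $Z=\langle z_0\rangle\times\langle z_0\rangle$ and $z=(z_0,z_0)$. Then $z$ is central in $H$, and $H/Z=E\ltimes W$ with $W=\mathbb F_2[E]$. We regard elements of $W$ as finite subsets of $E$. The two factors $Q$ correspond to the cosets $\Gamma$ and $\Gamma s$.

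Let $\varepsilon\colon E\to\Z/2\Z$ have kernel $\Gamma$. Map $H$ onto $V$ by sending $cv\in H/Z$, with $c\in E$ and $v\in W$, to $\sigma^{\varepsilon(c)}\tau^{|v|}$.

\begin{lemma}\label{lem: clifford}
The group $H$ satisfies the hypotheses of Proposition \ref{prop: reduction}.
\end{lemma}
\begin{proof}
All commutators lie in $Q\times Q$, which has exponent dividing $4$. This gives (a). If $e$ is one of the generators $e_\gamma$ of the first factor, then $(e,s,e)$ is good and $[e,s,e]=[ee^s,e]=1$. This gives (c).

Let $(g_1,g_2,g_3)$ be good, with value $h$, and write $g_iZ=c_iv_i$. The image of $[g_1,g_2]$ in $W$ is
$$u=v_1(1+c_2)+v_2(1+c_1).$$
For $v\in W$ and $c\in E$, the number of points of $v(1+c)$ in either coset of $\Gamma$ is congruent to $\varepsilon(c)|v|$ modulo $2$. Hence the number of points of $u$ in either coset is congruent to
$$\varepsilon(c_2)|v_1|+\varepsilon(c_1)|v_2|.$$
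This number is odd, since $g_1$ and $g_2$ generate $V$.

As $g_3$ maps to $\tau$, we have $c_3\in\Gamma$. The image of $h$ in $W$ is $u(1+c_3)$. If $c_3=1$, then $h\in Z$. Otherwise $u(1+c_3)$ is the union of those $\langle c_3\rangle$-orbits that meet $u$ in exactly one point. Each coset of $\Gamma$ contains an odd number of such orbits, so the number of points of $u(1+c_3)$ in each coset is congruent to $2$ modulo $4$. Therefore $h^2=(z_0,z_0)=z$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: 2}]
Let $G$ be the group obtained from $H$ by Proposition \ref{prop: reduction}. It has at most $m=4|A|$ commutators of length $3$ of maximal order $420$, and $m$ does not depend on $\Gamma$. The group $G$ is soluble of finite exponent, and it is finite if $\Gamma$ is finite.

Let $M$ have index at most $i$ in $G$, and assume that $|E|\ge4i$. The image of $M$ in $E\ltimes W$ contains subgroups $E_0\le E$ and $W_0\le W$ of index at most $i$. Choose $c,c'\in E_0$ that generate a subgroup of order $4$. The image of $\gamma_3(M)$ contains $W_0(1+c)(1+c')$. This subgroup has index at most $i$ in $W(1+c)(1+c')$, which is a vector space of dimension $|E|/4$ over $\mathbb F_2$. Taking $\Gamma$ finite and large gives (i), and taking $\Gamma$ infinite gives (ii).
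\end{proof}

\section{Proof of Theorem \ref{thm: 3}}

\begin{proof}[Proof of Theorem \ref{thm: 3}]
Take $T=1$ in Section 3. Then $G_0=N_0=F$, and $F/R$ is the free Burnside group of rank $2$ and exponent $q$. Let $\alpha\colon R\to\Q$ be given by Proposition \ref{prop: alpha}, and put $H=F/\ker\alpha$.

For all $a,b\in F$, the number $\alpha([a,b]^q)$ is an integer of absolute value at most $\kappa$. Hence $[x,y]^q$ takes at most $2\kappa+1$ values in $H$. Every value of a multilinear commutator word $w$ in at least two variables is a commutator, so the same bound holds for $w^q$.

The group $F/R$ is infinite, finitely generated and periodic, so it is not soluble. Since a multilinear commutator law implies solubility, some $w$-value $[a,b]$ of $F$ lies outside $R$. Proposition \ref{prop: alpha} then gives $\alpha([a,b]^q)\ne0$. Thus $w^q$ has a value of infinite order in $H$, and its verbal subgroup is infinite.
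\end{proof}

\end{document}
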